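\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\dfn}[1]{\textbf{#1}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ty}{\nabla\mathrm{Y}}
\newcommand{\yt}{\mathrm{Y}\nabla}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\step}[1]{\medskip\emph{Step #1.}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Y-triangle moves can undo\\ arbitrarily complicated intrinsic knotting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Y-triangle moves can take a graph every embedding of which
contains a knot of arbitrarily large genus, or with an arbitrarily large
prescribed Conway coefficient, to a graph with a knotless embedding.
For the second coefficient, $k$ moves can remove an amount of order $k^2$,
and this order is optimal when the resulting graph is 2-apex.
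We also show that the move fails to preserve large values of the linking
number and of every nonconstant integer-valued Vassiliev invariant.
\end{abstract}

\section{Introduction}

An embedding of a graph in $\rr^3$ is \dfn{knotless} if all of its cycles are
trivial knots, and a graph with no such embedding is
\dfn{intrinsically knotted} (IK).
A graph is \dfn{intrinsically linked} (IL) if a nontrivial link is present in
each of its embeddings.
The first examples were $K_6$, which is IL \cite{CG,Sa}, and $K_7$, which is
IK \cite{CG}.
Larger graphs force more complicated knots and links.
Write $1+a_2z^2+a_4z^4+\cdots$ for the Conway polynomial of a knot.
Flapan \cite{Fl} and Shirai and Taniyama \cite{ST} showed that every embedding
of a large complete graph contains a link with large linking number and a knot
with large $|a_2|$.

A \dfn{$\yt$ move} deletes a vertex of degree three and joins its three
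neighbors by a triangle. Its inverse is the \dfn{$\ty$ move}.
The $\ty$ move preserves both IL and IK \cite{MRS}, and Robertson, Seymour,
and Thomas \cite{RST} proved that the $\yt$ move preserves IL.
Flapan and Naimi \cite{FN} showed that the $\yt$ move does not preserve IK, by
finding a knotless embedding of a graph obtained from $K_7$ by the two moves.
Exactly six of the twenty graphs obtainable from $K_7$ in this way are not IK
\cite{GMN,HNTY}, and O'Donnol \cite{OD} showed that intrinsic 3-linkedness is
not preserved either; see \cite{Na} for a survey.
A graph is \dfn{2-apex} if deleting some two vertices makes it planar.
Such a graph has a knotless embedding \cite{BBFFHL,OzT}.
Mattman and Pavelescu \cite{MP} recently found, by computer, large families of
graphs related by the two moves that contain both IK and 2-apex members.

These results concern whether a knot is present at all.
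We ask how much knotting $\yt$ moves can remove, and prove that there is no
limit.
For all $m,n\ge1$, there is a graph that contains a knot with $|a_{2m}|\ge n$
in every embedding, and that $\yt$ moves turn into a graph with a knotless
embedding (Theorem~\ref{conway}).
So the theorem of Flapan and Naimi remains true when ``nontrivial knot'' is
replaced by ``knot of crossing number at least $n$'', by ``knot of genus at
least $n$'', or by ``knot with $|a_{2m}|\ge n$'', for every $n\ge 1$
(Corollary~\ref{sets}).

For $a_2$ we obtain a rate.
We describe a graph $G_k$ with $12k+9$ vertices that contains a knot with
$|a_2|>10^{-5}k^2$ in every embedding and becomes 2-apex after $k$ moves
(Theorem~\ref{main}).
The order $k^2$ is optimal for graphs that become 2-apex
(Theorem~\ref{upper}).
The same graphs show that containing a link with $|\lk|\ge n$ in every
embedding is preserved by $\yt$ moves only when $n=1$
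(Corollary~\ref{linking}).
Finally, for every nonconstant integer-valued Vassiliev invariant $v$, and all
large $n$, containing a knot with $|v|\ge n$ in every embedding is not
preserved (Theorem~\ref{vassiliev}).

We leave two questions open.
The first is whether a \emph{single} move can take arbitrarily complicated
intrinsic knotting to a graph with a knotless embedding.
Theorem~\ref{upper} rules this out only when the resulting graph is 2-apex.
The second is whether, for a general $v$, the conclusion of
Theorem~\ref{vassiliev} also holds for small $n$.

All graphs are finite and simple, all embeddings are piecewise linear, and
none of our moves creates a double edge.
Contracting edges in an embedded graph gives an embedding of a minor, and
every knot or link in the minor is also present in the original embedding.

\section{Description of the graphs $G_k$}
\label{description}

We build $G_k$ in three stages.

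\begin{enumerate}
\item
The graph $\Gamma$ has the fourteen vertices
$a,b,c,y$, $\ t,x,z,p,q$, $\ t',x',z',p',q'$.
Its edges are $ya,yb,yc$, the eleven edges
\[
ta,\ tc,\ tp,\ tx,\ pa,\ pz,\ xb,\ xq,\ qz,\ za,\ zb,
\]
and the eleven edges obtained from these by priming $t,x,z,p,q$.
A \dfn{passage} in $\Gamma$ is a pair of disjoint paths, one from $p$ to $q'$
and one from $q$ to $p'$.
Let $\Omega$ be the set of passages.

\item
The graph $T_k$ consists of copies $\Gamma_1,\dots,\Gamma_k$ of $\Gamma$, with
$q'_i$ identified with $p_{i+1}$ and $p'_i$ identified with $q_{i+1}$.
Its four ends are $p=p_1$, $q=q_1$, $r=q'_k$, and $s=p'_k$.
Each $\sigma\in\Omega^k$ gives disjoint paths $P(\sigma)$ from $p$ to $r$ and
$Q(\sigma)$ from $q$ to $s$.

\item
The graph $G_k$ consists of $T_k$, a complete graph on six new vertices
$u,w,h_1,h_2,h_3,h_4$, a further vertex $g$, the edges
\[
rg,\ gs,\ gh_1,\ gh_2,\ sh_2,\ sh_3,
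\]
and the eight edges from $u$ and $w$ to $p,q,r,s$.
\end{enumerate}

If $X$ is a graph built from copies of $\Gamma$, we write $X^\nabla$ for the
result of a $\yt$ move at the vertex $y$ of every copy.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75,
  every node/.style={circle,draw,fill=white,inner sep=0pt,minimum size=15pt}]
\node (a) at (0,0) {$a$};
\node (b) at (8,0) {$b$};
\node (c) at (4,6.5) {$c$};
\node (t) at (3.2,3.6) {$t$};
\node (x) at (5.2,3.0) {$x$};
\node (p) at (2.6,1.9) {$p$};
\node (q) at (4.9,1.8) {$q$};
\node (z) at (3.8,0.8) {$z$};
\draw[dashed] (a)--(b) (b)--(c) (c)--(a);
\draw (t)--(a) (t)--(c) (t)--(p) (t)--(x) (p)--(a) (p)--(z)
      (x)--(b) (x)--(q) (q)--(z) (z)--(a) (z)--(b);
\end{tikzpicture}
\caption{The unprimed half of $\Gamma^\nabla$.
In $\Gamma$, the dashed triangle is replaced by a Y with center $y$.
\label{half}}
\end{figure}

The unprimed half of $\Gamma^\nabla$ lies in a disk bounded by the triangle
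$abc$, with faces $atc$, $tcbx$, $atp$, $xqzb$, $azb$, $apz$, and $ptxqz$
(Figure~\ref{half}).
The primed half lies in a second such disk.
Thus $\Gamma^\nabla+pq+p'q'$ is planar.
Gluing planar graphs along an edge preserves planarity, so
$T_k^\nabla+pq+rs$ is planar.
The graph spanned by $r,s,g,h_1,\dots,h_4$, with the edge $rs$ added, is also
planar: draw $h_4$ inside the triangle $h_1h_2h_3$, and then add $g$, $s$, and
$r$ outside it.
Gluing along $rs$ shows that $G_k^\nabla-\{u,w\}$ is planar.
Hence \emph{$G_k^\nabla$ is 2-apex}.

\section{Passages and bracelets}

The first lemma is the property of $\Gamma$ on which the paper rests.
Let $\Gamma^+$ be $\Gamma$ with the two extra edges $e=pq'$ and $f=qp'$.
These edges close each passage into a two-component link.

\begin{lemma}
\label{passage}
In every embedding of $\Gamma^+$, some passage has odd linking number and some
passage has even linking number.
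\end{lemma}

\begin{proof}
A crossing change between $e$ and $f$ reverses the parity of every passage, so
it is enough to find an odd passage in every embedding.

Add edges $ab,bc,ca$ close to the Y, so that the triangle $abc$ bounds a disk
that contains the Y and is otherwise disjoint from $\Gamma^+$.
Contract the path $pq'x'$ to a vertex $U$ and the path $p'qx$ to a vertex $W$.
The result contains $K_{3,3,1}$: each of $b,t,t'$ is adjacent to each of
$c,U,W$, and $a$ is adjacent to all six.
By Sachs \cite{Sa}, two disjoint cycles in this $K_{3,3,1}$ have odd linking
number.
One of them is the triangle spanned by $a$ and an edge of the $K_{3,3}$, and
the other is the 4-cycle on the remaining vertices.

The edge in question is not $bc$, since the disk bounded by $abc$ misses the
other cycle.
In the other eight cases, the link uses at most one of the three added edges.
We can slide that edge across the disk onto a path through $y$, which gives a
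link in $\Gamma^+$.
Exchanging primed and unprimed vertices is a symmetry of $\Gamma^+$ that swaps
$e$ with $f$ and $U$ with $W$.
Up to this symmetry there are four cases, in which the link is $B\cup C$ as
follows.
\[
\begin{array}{c|l|l|l}
\text{edge} & B & C & \text{path through } e\\ \hline
bU & c\,t\,x\,q\,p'\,t'       & a\,y\,b\,x'\,q'\,p & \\
tc & b\,x\,q\,p'\,t'\,x'      & a\,y\,c\,t         & t\,p\,q'\,z'\,a\\
tU & b\,x\,q\,p'\,t'\,c\,y    & a\,t\,p            & p\,q'\,z'\,a\\
tW & a\,t\,x\,q\,p'           & b\,y\,c\,t'\,x'    & b\,z\,p\,q'\,x'
\end{array}
\]
In every row, $B$ contains $f$.
In the first row $C$ contains $e$, so $B\cup C$ is a closed-up passage.
In each other row, the path in the last column is disjoint from $B$ and meets
$C$ exactly in its two ends.
With the two arcs of $C$, it forms two cycles through $e$ whose linking
numbers with $B$ differ by $\pm\lk(B,C)$.
One of these two cycles has odd linking number with $B$, and this gives an odd
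passage.
\end{proof}

A \dfn{bracelet} consists of disjoint cycles $C_1,\dots,C_l$, called
\dfn{rings}, joined in cyclic order by disjoint paths that meet the rings only
in their ends.
The two points of attachment cut $C_j$ into arcs $\alpha_j^0$ and
$\alpha_j^1$.
For $\epsilon\in\{0,1\}^l$, let $K_\epsilon$ be the cycle that runs once around
the bracelet, in the given order, using the arcs $\alpha_j^{\epsilon_j}$.
We orient both arcs along these cycles, and orient $C_j$ along $\alpha_j^1$.
If two consecutive rings share a single vertex instead of being joined by a
path, we split that vertex into a short edge.
This changes neither the knots $K_\epsilon$ nor the linking numbers of rings
that were already disjoint.

Let $v$ be an integer-valued Vassiliev invariant of order at most $d$, extended
to singular knots by $v(K_\times)=v(K_+)-v(K_-)$.
A perfect matching $\mu$ of $\{1,\dots,2d\}$ is a chord diagram.
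Let $W_v(\mu)$ be the common value of $v$ on the singular knots with this
diagram.
For $v=a_2$, the next lemma is the $D_4$ formula of Taniyama and Yasuhara
\cite{TY}, whose mod~2 form is also due to Foisy \cite{Fo}.
The general case belongs to the theory developed in \cite{Go,BN,OhT}, and we
include a proof.

\begin{lemma}
\label{bracelet}
For an embedded bracelet with $2d$ rings,
\[
\sum_{\epsilon}(-1)^{|\epsilon|}\,v(K_\epsilon)
=\sum_{\mu}W_v(\mu)\prod_{\{i,j\}\in\mu}\lk(C_i,C_j),
\]
where $|\epsilon|=\sum\epsilon_j$ and $\mu$ ranges over the perfect matchings
of the rings.
\end{lemma}

\begin{proof}
Consider more generally a bracelet with $l$ rings and $n$ double points, all
on the joining paths, where $l+2n\ge2d$.
Let $\Phi=\sum(-1)^{l-|\epsilon|}v(K_\epsilon)$.
If $l+2n>2d$, let $\Psi=0$.
If $l+2n=2d$, let $\Psi$ be the right side above, with the $n$ chords of the
double points added to each $\mu$.
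We show that $\Phi=\Psi$ by induction on $l$.
For $l=0$ this is the definition of $W_v$ and of the order of $v$.

For $l\ge1$, move $\alpha_1^1$ by a generic homotopy, with its ends fixed,
until $C_1$ bounds a disk that misses the rest of the bracelet.
At that point $\Phi=\Psi=0$.
So it suffices to check that no crossing change along the way alters
$\Phi-\Psi$.

A crossing change with $\alpha_1^0$ affects neither $\Phi$ nor $\Psi$.
A crossing change of $\alpha_1^1$ with itself or with a joining path leaves
$\Psi$ fixed.
It changes $\Phi$ by $\pm\Phi$ of a bracelet with $l-1$ rings and $n+1$ double
points, which is zero by induction.
Finally, changing a crossing of $\alpha_1^1$ and $\alpha_j^i$, with $j\neq1$,
from negative to positive adds $(-1)^{1-i}$ to $\lk(C_1,C_j)$.
It adds $(-1)^{1-i}\Phi_0$ to $\Phi$ and $(-1)^{1-i}\Psi_0$ to $\Psi$, where
$\Phi_0$ and $\Psi_0$ belong to the bracelet with $l-2$ rings and $n+1$ double
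points that keeps only these two arcs of $C_1$ and $C_j$.
By induction $\Phi_0=\Psi_0$.
\end{proof}

The coefficient $a_{2m}$ has order $2m$.
By the skein relation, $W_{a_{2m}}(\mu)$ is $1$ if the oriented smoothing of all
the chords of $\mu$ leaves one circle, and $0$ otherwise.
In particular it is $0$ if some chord joins two consecutive points.
It is $1$ for the matching $j\leftrightarrow j+2m$, and also for $m$
consecutive copies of the matching $\{1,3\},\{2,4\}$.

The last two lemmas turn many small changes into a large one.
Let $\Omega_1,\dots,\Omega_k$ be finite sets.
A function $F\colon\Omega_1\times\dots\times\Omega_k\to\zz$ has
\dfn{degree at most $D$} if it is a sum of functions each depending on at most
$D$ coordinates.
The $i$th coordinate is \dfn{active} at $\sigma$ if the value of $F$ can be
changed by changing $\sigma_i$ alone.
The following argument is that of Nisan and Szegedy \cite{NS}.

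\begin{lemma}
\label{amplify}
If $F$ has degree at most $D$ and $L$ coordinates are active at some $\sigma$,
then $\max|F|\ge L/(4D^2)$.
\end{lemma}

\begin{proof}
After replacing $F$ by $-F$ if necessary, we can find at least $L/2$
coordinates, and a change in each, such that each of these changes by itself
increases $F(\sigma)$.
Make these changes independently, each with probability $\theta$.
The expected value $E(\theta)$ of $F$ is a polynomial of degree at most $D$.
Its derivative at $0$ is the sum of the individual increases, so
$E'(0)\ge L/2$.
By Markov's inequality for polynomials,
$E'(0)\le2D^2\max_{[0,1]}|E|\le 2D^2\max|F|$.
\end{proof}

\begin{lemma}
\label{degree}
Let $E_1,\dots,E_k$ be edge-disjoint subgraphs of an embedded graph.
Suppose that the oriented cycle $K(\sigma)$ starts at a fixed point and is a
concatenation of paths in a fixed order.
Suppose that each of these paths either lies outside the $E_i$ and is
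independent of $\sigma$, or lies in one $E_i$ and depends only on $\sigma_i$.
Then $v(K(\sigma))$ has degree at most $2d$.
The linking number of two disjoint cycles of this form has degree at most $2$.
\end{lemma}

\begin{proof}
Fix a diagram of the graph.
Goussarov, Polyak, and Viro \cite{GPV} proved that there is a function on based
Gauss diagrams with at most $d$ arrows whose sum over the subdiagrams of any
based diagram of $K$ equals $v(K)$.
A set of at most $d$ crossings lies on at most $2d$ edges.
Whether these crossings all occur in $K(\sigma)$, and which subdiagram they
form if they do, therefore depends on at most $2d$ coordinates.
Similarly, a linking number is a sum over single crossings.
\end{proof}

\section{$G_k$ is highly knotted}

\begin{theorem}
\label{main}
For every $k\ge1$, every embedding of $G_k$ contains a two-component link with
$|\lk|\ge k/16$ and a knot with $|a_2|>10^{-5}k^2$.
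On the other hand, $k$ $\yt$ moves turn $G_k$ into a 2-apex graph.
\end{theorem}

\begin{proof}
The last statement was proved in Section~\ref{description}.
Fix an embedding of $G_k$, and let $A$ be the largest value of $|a_2|$ on its
cycles.
We proceed in three steps.

\step{1}
There is a bracelet with rings $C_1,C_2,C_3,C_4$ such that $\lk(C_1,C_3)$ and
$\lk(C_2,C_4)$ are odd, and the path from $C_1$ to $C_2$ contains the edge $rg$.
In particular, $A\ge1$.

Proof:
By \cite{CG,Sa}, the $K_6$ on $u,w,h_1,\dots,h_4$ contains two triangles with
odd linking number.
These will be $C_2$ and $C_4$.
We can close $P(\sigma)$ through $u$ and $Q(\sigma)$ through $w$, or the other
way around.
By Lemma~\ref{passage}, applied to $\Gamma_1$ with the other passages fixed,
each of these two closures has odd linking number for some $\sigma$.
Such a link will be $C_1\cup C_3$, with $P(\sigma)\subset C_1$.
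Note that whenever $i<j\le3$, the paths $rgh_i$ and $sh_j$ exist and are
disjoint.

Suppose that $u$ and $w$ lie in the same triangle, and call it $C_4$.
Then $C_2$ contains $h_i$ and $h_j$ for some $i<j\le3$.
Take $u\in C_1$ and $w\in C_3$.
Now $rgh_i$ joins $C_1$ to $C_2$, the edge $h_js$ joins $C_2$ to $C_3$, and
$C_4$ meets $C_3$ in $w$ and $C_1$ in $u$.

Suppose instead that $u$ and $w$ lie in different triangles.
Then so do $h_i$ and $h_j$ for some $i<j\le3$; say $h_i\in C_2$ and
$h_j\in C_4$.
Close $P(\sigma)$ through whichever of $u,w$ lies in $C_4$, and close
$Q(\sigma)$ through the other.
Now $rgh_i$ joins $C_1$ to $C_2$, the rings $C_2$ and $C_3$ share one vertex,
$sh_j$ joins $C_3$ to $C_4$, and $C_4$ and $C_1$ share one vertex.

In both cases Lemma~\ref{bracelet}, with $v=a_2$, gives a cycle with odd $a_2$.

\step{2}
Let $F(\sigma)$ be the linking number of the cycles $u\,P(\sigma)\,g\,h_2$ and
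$w\,Q(\sigma)\,h_3$.
Then $|F(\sigma)|\ge k/16$ for some $\sigma\in\Omega^k$.

Proof:
By Lemma~\ref{degree}, $F$ has degree at most $2$.
Once the passages outside $\Gamma_i$ are fixed, $\Gamma_i$ and the parts of the
two cycles outside it form a subdivision of $\Gamma^+$.
So by Lemma~\ref{passage} all $k$ coordinates are active, and
Lemma~\ref{amplify} applies.

\step{3}
$A>10^{-5}k^2$.

Proof:
Take $\sigma$ as in Step~2.
The six connected sets
\[
\{u\},\quad P(\sigma)\cup\{g\},\quad \{h_2\},\qquad
\{w\},\quad Q(\sigma),\quad \{h_1,h_3\}
\]
are disjoint and pairwise adjacent.
They give a $K_6$ minor in which the two cycles of Step~2 are a pair of
disjoint triangles.
Nikkuni \cite[Theorem~1.3]{Ni} proved that every embedding of $K_6$ satisfies
\[
2\sum_{\text{6-cycles}}a_2\;-\;2\sum_{\text{5-cycles}}a_2
\;=\sum_{\text{triangle pairs}}\lk^2\;-\;1 .
\]
There are $60$ cycles of length six and $72$ of length five.
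Hence $k^2/256\le264A+1\le265A$, where the last inequality uses Step~1.
Thus $A\ge k^2/67840$.
\end{proof}

\section{The order $k^2$ is optimal}

The case $k=0$ of the following construction is the knotless embedding of a
2-apex graph from \cite{BBFFHL,OzT}.

\begin{theorem}
\label{upper}
If $G$ is obtained from a 2-apex graph by $k$ $\ty$ moves, then $G$ has an
embedding in which every cycle has crossing number at most $8k$, and hence
$|a_2|\le8k^2$.
If $k=0$, all linking numbers in this embedding are $0$ or $\pm1$.
\end{theorem}

\begin{proof}
Let $H$ be the 2-apex graph, and draw $H-\{u,w\}$ in the plane.
A vertex created by a $\ty$ move lies in no triangle, and later $\ty$ moves
never put it in one.
So the $k$ moves are performed on edge-disjoint triangles of $H$.

\step{1}
$G-\{u,w\}$ has a plane diagram in which every cycle of $G$ has at most $2k$
crossings.

Proof:
A move on a triangle containing $u$ or $w$ subdivides an edge of $H-\{u,w\}$
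or adds a pendant edge, and needs no crossing.
For every other triangle $abc$, choose a corner $a$.
Take a small round disk about $a$, in which the edges are radii in general
position.
Delete $bc$, and replace the two radii belonging to $ab$ and $ac$ by the chord
joining their ends.
Put the new vertex on this chord and join it straight to $a$.

Two of our triangles with the same corner meet only there, so they do not cross
there, and their chords are disjoint.
Every crossing is therefore between a chord and a straight edge leaving the
center of its disk.
A cycle uses at most two edges at that center, so it has at most two crossings
on each chord.

\medskip

Resolve the crossings in a thin slab around the plane.
Put $u$ above the slab and $w$ below it, and make their edges straight.
The edge $uw$, if present, should pass through a region of the diagram.

\step{2}
Every cycle $K$ has a diagram with at most $8k$ crossings.

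Proof:
This is clear if $K$ avoids $u$ and $w$.
Otherwise $K$ meets the slab in one or two arcs, possibly points, which have at
most $2k$ crossings and so divide the plane into at most $2k+1$ regions.
The part of $K$ above the slab is an unknotted arc in a half-space.
It can be replaced by an overpass along any simple path between its ends.
A path that visits each region at most once adds at most $2k$ crossings.
In the same way, the part below the slab can then be replaced by an underpass
that adds at most $4k$ crossings.

\medskip

Polyak and Viro \cite{PV} proved that a knot with a diagram of $n$ crossings has
$|a_2|\le n^2/8$, which gives the bound $8k^2$.

Finally let $k=0$, and consider two disjoint cycles.
If one contains $u$ and the other contains $w$, they can be pushed to opposite
sides of the plane.
Otherwise one of them bounds a disk in the plane.
The other can then be pushed so that it misses the plane or crosses it exactly
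twice, in opposite directions.
In all cases $|\lk|\le1$.
\end{proof}

\begin{corollary}
\label{linking}
Let $n\ge1$.
The property ``every embedding contains a two-component link with
$|\lk|\ge n$'' is preserved by the $\yt$ move if and only if $n=1$.
\end{corollary}

\begin{proof}
For $n=1$, the property is equivalent to IL and is preserved, by \cite{RST}.
For $n\ge2$, the graph $G_{16n}$ has the property and $G_{16n}^\nabla$ does not.
So it is lost at one of the moves between them.
\end{proof}

\section{Large genus is not preserved}

\begin{theorem}
\label{conway}
For all $m,n\ge1$ there is a graph $R$ such that every embedding of $R$ contains
a knot with $|a_{2m}|\ge n$, while $\yt$ moves turn $R$ into a graph with a
knotless embedding.
\end{theorem}

\begin{proof}
By Ramsey's theorem, there is a number $\rho$ such that every coloring of the
pairs of a $\rho$-element set with $3^{16}$ colors has a monochromatic subset
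of size $4m$.
Let $L=64m^2n$.
Take $L\rho$ copies of $G_1-rg$, which we call \dfn{blocks}, in cyclic order.
Form $R$ by joining the vertex $g$ of each block to the vertex $r$ of the next.

\step{1}
$R^\nabla$ has a knotless embedding.

Proof:
Take knotless embeddings of the copies of the 2-apex graph $G_1^\nabla$, and
form their connected sum along the edges $rg$.
A cycle either lies in one block or passes through all of them.
In the second case it is a connected sum of trivial knots.

\medskip

Now fix an embedding of $R$.
A block, together with a path through all the other blocks, is a subdivision of
$G_1$.
So Step~1 of Theorem~\ref{main} gives a chain of four rings running from $r$ to
$g$ in each block.
Number the rings of the $i$th block $C^i_1,\dots,C^i_4$ in order along the
chain.
Then $\lk(C^i_1,C^i_3)$ and $\lk(C^i_2,C^i_4)$ are odd.
The chains join into one long bracelet.
Label the two arcs of every ring $0$ and $1$.
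If we select some of the rings and keep only arc $0$ of each of the others, we
get a smaller bracelet.

\step{2}
From any $\rho$ blocks we can select $4m$ rings for which the sum in
Lemma~\ref{bracelet}, with $v=a_{2m}$, is nonzero.

Proof:
Color a pair of blocks $i<j$ by the $4\times4$ matrix whose $(\kappa,\lambda)$
entry is the sign ($+$, $-$, or $0$) of $\lk(C^i_\kappa,C^j_\lambda)$.
Choose $4m$ blocks all of whose pairs have the same matrix.

If the matrix is zero, select all four rings from $m$ of these blocks.
A matching contributes only if it stays within blocks and never joins two
consecutive rings.
Exactly one matching does this, and its contribution is odd.

If a diagonal entry $(\kappa,\kappa)$ is nonzero, select ring $\kappa$ from each
of the $4m$ blocks.
Each product in Lemma~\ref{bracelet} has $2m$ factors of the same sign, and so
is positive.
The weights are $0$ or $1$, and the matching $j\leftrightarrow j+2m$ has weight
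$1$.
So the sum is positive.

Otherwise the diagonal is zero and some entry $(\kappa,\lambda)$ is nonzero.
Select ring $\kappa$ from the first $2m$ blocks and ring $\lambda$ from the last
$2m$.
Matchings that pair the first half with the second have positive product, and
all other matchings have product zero.
Again the matching $j\leftrightarrow j+2m$ makes the sum positive.

\step{3}
Some cycle has $|a_{2m}|\ge n$.

Proof:
Divide the blocks into $L$ groups of $\rho$ consecutive blocks.
Regard the choice of arcs within one group as a single coordinate.
By Lemma~\ref{degree}, $a_{2m}(K_\epsilon)$ has degree at most $4m$ in these
coordinates.
By Step~2, all $L$ of them are active at $\epsilon=0$.
Lemma~\ref{amplify} gives $\max|a_{2m}|\ge L/(64m^2)=n$.
\end{proof}

\begin{corollary}
\label{sets}
Let $S$ be a set of knots that contains the trivial knot, and on which some
Conway coefficient $a_{2m}$ with $m\ge1$ is bounded.
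Then the $\yt$ move does not preserve the property ``every embedding contains a
knot that is not in $S$''.
\end{corollary}

\begin{proof}
For large $n$, the graph $R$ has the property and $R^\nabla$ does not.
\end{proof}

The corollary applies to every finite set containing the trivial knot.
It also applies to the knots of genus less than $m$, on which $a_{2m}$ vanishes.
The case where $S$ consists of the trivial knot alone is the theorem of
\cite{FN}.

\section{Large Vassiliev invariants are not preserved}

\begin{theorem}
\label{vassiliev}
Let $v$ be a nonconstant integer-valued Vassiliev invariant.
There are a constant $\delta>0$, a finite set $S$ of knots, and graphs
$J_1,J_2,\dots$ with the following properties.
Every embedding of $J_k$ contains a knot with $|v|\ge\delta k$, and $k$ $\yt$
moves turn $J_k$ into a graph with an embedding all of whose knots lie in $S$.

In particular, for every $n>\max_S|v|$, the $\yt$ move does not preserve the
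property ``every embedding contains a knot with $|v|\ge n$''.
\end{theorem}

\begin{proof}
Let $d\ge2$ be the exact order of $v$, and choose a matching $\mu_0$ with
$W_v(\mu_0)\ne0$.
Let $M$ be the least power of $2$ that does not divide $W_v(\mu_0)$.
Choose $\rho$ such that every coloring of the edges of $K_\rho$ with $M^{2d}$
colors contains a monochromatic $K_{21}$, and let $N=4+(d-1)\rho$.
The graph $J_k$ consists of $T_k$, a disjoint copy of $K_N$, and edges
$pp^*,qq^*,rr^*,ss^*$ from the ends of $T_k$ to four distinct vertices of $K_N$.

\step{1}
The graphs $J_k^\nabla$ have embeddings that together contain only finitely many
knot types.

Proof:
Let $B$ be a ball, viewed as the suspension of its equatorial disk $\Delta$.
Since $T_k^\nabla+pq$ is planar, we can draw $T_k^\nabla$ inside $\Delta$ with
the edges $pp^*$ and $qq^*$ running in $\Delta$ to two fixed points of
$\partial\Delta$.
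Run $rr^*$ straight to the north pole of $B$ and $ss^*$ straight to the south
pole.
Outside $B$, embed $K_N$ and the remaining parts of these four edges in a way
that does not depend on $k$.

A cycle contained in $\Delta$ is trivial.
Any other cycle meets $\Delta$ in at most two disjoint arcs, whose ends are
among $r$, $s$, and the two fixed points.
Up to homeomorphisms of $\Delta$ that fix $\partial\Delta$, there are only
finitely many such systems of arcs with labeled ends.
The suspension of such a homeomorphism fixes $\partial B$, and takes segments
to the poles to segments to the poles.
So only finitely many tangles occur in $B$, over all $k$.
There are also only finitely many possibilities outside $B$.
This gives the set $S$.

\medskip

Now fix an embedding of $J_k$ and a point $\sigma^0\in\Omega^k$.
A \dfn{route} is an oriented cycle in the multigraph obtained from $K_N$ by
adding a second edge $p^*r^*$ and a second edge $q^*s^*$.
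Given a route $\gamma$ and $\sigma\in\Omega^k$, replace these two extra edges,
where they occur, by $p^*P(\sigma)\,r^*$ and $q^*Q(\sigma)\,s^*$.
This gives a cycle $\gamma(\sigma)$ in $J_k$.

\step{2}
For each $i$ there is a route $\gamma$ such that the $i$th coordinate of
$v(\gamma(\sigma))$ is active at $\sigma^0$.

Proof:
Let $C(\sigma)$ be the cycle $p^*P(\sigma)\,r^*$, closed by the edge $p^*r^*$ of
$K_N$.
Define $C'(\sigma)$ from $Q(\sigma)$ in the same way.
By Lemma~\ref{passage}, there are $\sigma$ and $\tau$, differing from $\sigma^0$
only in coordinate $i$, such that $\lk(C(\sigma),C'(\sigma))$ is odd and
$\lk(C(\tau),C'(\tau))$ is even.

Divide the unstarred vertices of $K_N$ into $d-1$ sets of size $\rho$.
We choose, successively, disjoint cycles $X_j$ and $Y_j$ on the $j$th set.
They will have odd linking number with each other, and linking number divisible
by $M$ with $C(\sigma),C'(\sigma),C(\tau),C'(\tau)$ and with all the earlier
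$X$'s and $Y$'s.
For this we use a standard Ramsey argument (compare \cite{Ne,AK}).

Linking with these at most $2d$ earlier cycles defines a homomorphism
$\phi\colon H_1(K_\rho)\to(\zz/M)^{2d}$.
Represent $\phi$ by an antisymmetric function on oriented edges, and order the
vertices.
There are $21$ vertices on which this function has the same value on every
increasing edge.
Join each pair of the first six by a path of length two through one of the
other fifteen, using a different vertex for each pair.
The two edges of each such path cancel, so we obtain a subdivision of $K_6$ on
which $\phi$ vanishes.
By \cite{CG,Sa}, it contains the required cycles $X_j$ and $Y_j$.

Use edges of $K_N$ to join $C(\sigma)$, $C'(\sigma)$, and all the $X_j$ and
$Y_j$ into a bracelet, attaching at the starred vertices on the first two.
Order the rings so that $\mu_0$ pairs $C$ with $C'$ and each $X_j$ with $Y_j$.
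The same edges give a bracelet for $\tau$.
Modulo $M$, only $\mu_0$ contributes to the right side of
Lemma~\ref{bracelet}.
Its contribution is an odd multiple of $W_v(\mu_0)$ for $\sigma$ and an even
multiple for $\tau$, and these differ modulo $M$.
So the left sides differ, and $v(\gamma(\sigma))\neq v(\gamma(\tau))$ for some
route $\gamma$.
At least one of these two values differs from $v(\gamma(\sigma^0))$.

\step{3}
Some cycle has $|v|\ge\delta k$.

Proof:
The number $\nu$ of routes depends only on $N$.
By Step~2, there is one route $\gamma$ for which at least $k/\nu$ coordinates
are active at $\sigma^0$.
By Lemma~\ref{degree}, $v(\gamma(\sigma))$ has degree at most $2d$.
Lemma~\ref{amplify} now gives the claim, with $\delta=1/(16d^2\nu)$.
\end{proof}

\end{document}
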